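\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Sy}{\mathrm{Sy}}
\newcommand{\Rat}{\mathbf{Rat}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\MSpec}{\operatorname{MSpec}}
\newcommand{\coker}{\operatorname{coker}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
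\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{$K$-theory of Matroids and $K$-theory of Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A realization of a matroid over a field $k$ maps the higher $K$-theory
of the matroid to the Quillen $K$-theory of $k$. We recover the Milnor
$K$-theory of $k$ from its projective geometry, and use this to prove
that every element of $K_3(k)$ comes from a matroid when $k$ is
infinite. Over an algebraically closed field, we obtain the two
highest weights of $K_n(k)_\Q$ for every $n$.
\end{abstract}
\maketitle

Haesemeyer and Weibel \cite{HW} attach a spectrum $K(M)$ to a matroid
$M$, namely the $K$-theory of the toric monoid scheme $X$ of its
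Bergman fan. It is a finite spectrum, and no field enters its
definition. In degree zero it gives the $K$-ring of \cite{LLPP}, whose
main feature is an Euler characteristic $K_0(M)\to\Z$. This paper asks
what the Euler characteristic detects in higher degrees.

\begin{defn}\label{def:period}
Let $E$ be a realization of $M$ over a field $k$, with wonderful
variety $W_E\subseteq X_k$. Let $\chi_E$ be the composite
\[
K(M)\to K(X_k)\to K(W_E)\to K(k)
\]
of realization, restriction and proper pushforward. The elements in
the image of $\chi_E:K_n(M)\to K_n(k)$ are the {\it periods} of $E$.
\end{defn}

The periods of a Boolean matroid come from the stable stems $\pi_n^s$,
by \cite[Thm.\,5.2]{HW}. Parallel elements produce the symbols
$\{x_1,\dots,x_n\}$. These classes already come from the $K$-theory of
the multiplicative monoid of $k$, and one might expect the same of
every period. Our main result shows that this is far from true.

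\begin{thm}\label{thm:K3}
Let $k$ be an infinite field and $n\le3$. Every element of $K_n(k)$ is
a period of a matroid of rank $10$ realized over $k$.
\end{thm}

For instance, the generator of $K_3(\Q)=\Z/48$ is a period. For each
number field $k$, there is a single matroid $M$ such that $K_3(M)$ maps
onto $K_3(k)$. The volume of every closed oriented hyperbolic
$3$-manifold is the regulator of a period.

\medskip

The paper is arranged as follows. Section \ref{sec:periods} fixes
notation. It also assembles the realizations inside a vector space $V$
into one spectrum $K(\PG(V))$, where the {\it projective geometry}
$\PG(V)$ is the matroid on all nonzero vectors of $V$.

In Section \ref{sec:symbols}, we define groups $T_n(M)$ by generators
and relations, together with maps $T_n(M)\to K_n(M)$. They are
analogues, in all degrees, of the Tutte group of Dress and Wenzel
\cite{DW1}. In Section \ref{sec:PG}, we compute them for projective
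geometries (see Theorem \ref{thm:tutte} and Corollary \ref{cor:inj}):

\begin{thm}\label{thm:tutte-intro}
Let $V$ be a vector space of finite dimension $r\ge5n$ over any field
$k$, where $n\ge1$. Let $\Lambda$ be the group of Laurent monomials of
degree zero in variables indexed by $V\setminus\{0\}$. Then
\[
T_n(\PG(V))\cong\bigoplus_{i=0}^n K_i^M(k)\otimes
{\textstyle\bigwedge^{n-i}}\Lambda,
\]
and the kernel of $T_n(\PG(V))\to K_n(\PG(V))$ is killed by $(n-1)!$.
\end{thm}

For $n=1$, this is a form of the known fact that $k^\times$ is the inner
Tutte group of a projective geometry \cite{DW2}; see \cite{Tutte,BL} for
the background. What matters for us is that the relations of Milnor
$K$-theory hold in the $K$-theory of matroids, naturally in the field.

In Section \ref{sec:generic}, we show that a natural map from the
$K$-theory of rational function fields to a fixed Eilenberg--Mac\,Lane
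spectrum is zero on the higher $K$-groups. A class that is not a period
would give rise to a nonzero map of this kind. We use this in Section
\ref{sec:proofs} to prove Theorem \ref{thm:K3}, along with the following
result in all degrees. Here $K_n^{(q)}(k)=H^{2q-n}(k,\Q(q))$ is the
summand of $K_n(k)_\Q$ of Adams weight $q$.

\begin{thm}\label{thm:weights}
Let $k$ be algebraically closed, $q\ge1$ and $r\ge5q$. For $n=q$ and
for $n=q+1$, the following composite is onto:
\[
K_n(\PG(k^r))_\Q\xrightarrow{\chi}K_n(k)_\Q\to K_n^{(q)}(k).
\]
\end{thm}

We expect every element of $K_n(k)_\Q$ to be a rational multiple of a
period, but we do not prove this. Remark \ref{rem:limit} explains where
our method stops.

Configurations of hyperplanes have long been used to construct classes
in $K$-theory; see \cite{BMS,Gerdes,S2}. In those works a class is a
formal sum of configurations, whose faces cancel after isomorphic
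configurations have been identified. A period has to come from the
$K$-theory of one matroid, in which no such identification is imposed.

Section \ref{sec:examples} contains examples, and Appendix
\ref{app:natural} establishes the naturality of $\chi$ at the level of
spectra.

\section{Matroids and their periods.}\label{sec:periods}

Our matroids are loopless and have finite rank $r\ge2$. They are
finite, except for projective geometries.

Let $M$ be a matroid on $E$. We write $\Lambda=\Lambda_M$ for the group
of Laurent monomials of total degree zero in variables $t_a$, $a\in E$.
A {\it flag} $\sigma$ is a chain of flats
\[
\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_p
\subsetneq F_{p+1}=E.
\]
It is {\it complete} if $p=r-1$, and a {\it panel} if $p=r-2$. The
{\it level} of $a\in E$ is the least $i$ such that $a\in F_i$. Let
$U_\sigma\subseteq\Lambda$ be the subgroup generated by the $t_a/t_b$
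with $a$ and $b$ of the same level.

If $M$ is finite, the flags are the cones of its Bergman fan, and hence
the points of the smooth toric monoid scheme $X=X_M$. The closed points
are the complete flags. The smallest open neighborhood of $\sigma$ is
$X_\sigma\cong\A^p\times\MSpec((U_\sigma)_+)$.

We write $K(-)$ for the functor $K^{\mathrm{zar}}$ of \cite{HW}, so that
$K(M)=K(X_M)$. We use only the following properties of it; see
\cite[Sec.\,3 and App.\,A]{HW} and \cite{ELY}. It is a presheaf of
$E_\infty$-ring spectra with Zariski descent. On a smooth affine monoid
scheme with unit group $U$, its value is $\Sigma^\infty BU_+$, naturally
in the scheme. Linearization and descent give a natural ring map
$K(X)\to K(X_A)$ for every commutative ring $A$, called realization.

Let $V$ be a $k$-vector space of dimension $r$. A {\it configuration}
is a finite spanning subset $E\subseteq V\setminus\{0\}$. We write $M_E$
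for its matroid and $X_E$ for the associated monoid scheme, and we
identify each flat with the subspace it spans.

\begin{lem}\label{lem:deletion}
An inclusion $E\subseteq E'$ of configurations induces a morphism
$f:X_{E'}\to X_E$. If $\sigma$ is a complete flag of $M_E$, then
$f^{-1}(\sigma)=\{\sigma\}$, and affine coordinates at $\sigma$ pull
back to affine coordinates.
\end{lem}

\begin{proof}
The projection $\Z^{E'}\to\Z^E$ takes the indicator vector of
$F\cap E'$ to that of $F\cap E$. So it takes each ray generator to a
ray generator or to zero, and each cone onto a cone. A flag $(F_i')$
mapping onto $\sigma=(F_i)$ must be complete, with
$F_i'\cap E=F_i\cap E$. Then $F_i'=F_i$ by dimension, and the ray
generators of the two cones correspond bijectively.
\end{proof}

Let $\sigma$ be a complete flag. Two vectors $a,b$ of level $i$ satisfy
$a\equiv xb$ modulo $F_{i-1}$ for a unique $x\in k^\times$. Sending
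$t_a/t_b$ to $x$ defines a homomorphism $U_\sigma\to k^\times$, written
$u\mapsto u(\sigma)$.

The linear forms $[\lambda]\in\bbP(V^*)$ that vanish nowhere on $E$
embed in the torus of $X_{E,k}$ by $t_a=\lambda(a)$. The closure of this
set is the {\it wonderful variety} $W_E$. We recall from
\cite{DP,Tevelev} that $W_E$ is smooth and projective, and is obtained
from $\bbP(V^*)$ by blowing up the intersections of the hyperplanes
$a=0$ in order of increasing dimension. It meets the closed orbit of a
complete flag $\sigma$ transversally in one rational point $w_\sigma$,
where $u\in U_\sigma$ takes the value $u(\sigma)$.

\begin{defn}
We set $K(\PG(V))=\colim_E K(M_E)$, the colimit being taken over all
configurations in $V$, along the pullbacks $f^*$.
\end{defn}

By Proposition \ref{prop:natural}, the maps $\chi_E$ assemble into a map
$\chi:K(\PG(k^r))\to K(k)$ that is natural in the field $k$. With $r$
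fixed, we write $P_n(k)\subseteq K_n(k)$ for its image in degree $n$.
This is the set of all periods of configurations in $k^r$.

\begin{lem}\label{lem:module}
We have $k^\times\cdot P_n(k)\subseteq P_{n+1}(k)$. In particular,
$P_n(k)$ contains the image of $K_n^M(k)$.
\end{lem}

\begin{proof}
Given $x\in k^\times$, enlarge $E$ so that it contains vectors $a$ and
$xa$. Then $t_{xa}/t_a$ is a global unit on $X_E$ that restricts to the
constant $x$ on $W_E$. Multiplying a class by this unit multiplies its
period by $x$. Finally, $\chi_E(1)=1$.
\end{proof}

\begin{lem}\label{lem:specialize}
Let $F/k$ be a field extension.
\begin{enumerate}
\item[(a)] Suppose that $k$ is infinite and $F=k(z_1,\dots,z_m)$. If
$y\in K_n(k)$ maps into $P_n(F)$, then $y\in P_n(k)$.
\item[(b)] Suppose that $k$ is algebraically closed. If the image of
$y\in K_n^{(q)}(k)$ is the weight $q$ component of an element of
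$P_n(F)_\Q$, then $y$ is the weight $q$ component of an element of
$P_n(k)_\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $F$ is a filtered union of smooth $k$-algebras $A$ that
have $k$-points. Let $E\subset F^r$ be a configuration and
$\xi\in K_n(M_E)$. For $A$ large enough, $E$ lies in $A^r$, all its
nonzero minors are units, and its vectors remain distinct at every point
of $\Spec A$. The iterated blow-up of $\bbP^{r-1}_A$ is then a smooth
projective $A$-scheme mapping to $X_{E,A}$. Its fibers are the wonderful
varieties of configurations with matroid $M_E$.

Pushing forward gives a class $\chi_A(\xi)\in K_n(A)$. By base change, it
maps to $\chi_E(\xi)$ in $K_n(F)$, and to a period at each $k$-point.
Since $K$-theory commutes with filtered colimits, an equality between
$y$ and $\chi_E(\xi)$, or its weight $q$ component, already holds over
some $A$. Now evaluate at a $k$-point.
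\end{proof}

\section{Symbols in the $K$-theory of a matroid.}\label{sec:symbols}

Let $A$ be a multiplicative abelian group with a distinguished element
$-1$ whose square is $1$. The {\it symbol ring} $\Sy_*(A)$ is the tensor
algebra of $A$ modulo the relations $\{a,-a\}=0$. As in Milnor
$K$-theory, it is graded commutative, and $\{a,a\}=\epsilon\{a\}$, where
$\epsilon=\{-1\}$.

Suppose that $v:A\to\Z$ has kernel $A_0$, and that $v(z)=1$. Then
$\Sy_*(A)$ is a free right $\Sy_*(A_0)$-module on $1$ and $\{z\}$. Taking
the coefficient of $\{z\}$ defines the {\it residue}
$\partial:\Sy_{n+1}(A)\to\Sy_n(A_0)$. It is characterized by
\[
\partial(\{a\}\,\omega)=v(a)\,\omega
\qquad(a\in A,\ \omega\in\Sy_n(A_0)).
\]
This is the usual construction of the tame symbol; see
\cite[Lemma 2.1]{Milnor}.

We apply this to the groups $\pm U_\sigma=\{\pm1\}\times U_\sigma$. Let
$\tau$ be a panel, and let $\sigma\supset\tau$ be the complete flag
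obtained by adding a flat $F$. Let $v_\sigma(u)$ be the total exponent in
$u$ of the $t_a$ with $a\in F$. Then $v_\sigma:\pm U_\tau\to\Z$ is onto,
with kernel $\pm U_\sigma$. We write $\partial_\sigma$ for its residue
map. A given symbol has only finitely many nonzero residues.

\begin{defn}
For a matroid $M$, we set
\[
T_n(M)=\coker\Bigl(\ \bigoplus_{\tau\text{ panel}}\Sy_{n+1}(\pm U_\tau)
\xrightarrow{\ \sum\partial_\sigma\ }
\bigoplus_{\sigma\text{ complete}}\Sy_n(\pm U_\sigma)\Bigr).
\]
The class of $\omega\in\Sy_n(\pm U_\sigma)$ is written $[\omega]_\sigma$.
\end{defn}

Multiplication by $\epsilon$ acts on $T_*(M)$. Moreover,
$T_n(\PG(V))=\colim_E T_n(M_E)$. Indeed, each generator and each relation
involves only finitely many vectors, and a symbol on a panel of $M_E$
has residue zero at the flags that are not spanned by subsets of $E$.

\begin{prop}\label{prop:symbols}
For each finite matroid there is a homomorphism $T_n(M)\to K_n(M)$. For
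configurations, these maps commute with enlarging $E$, and the period of
$[u_1,\dots,u_n]_\sigma$ is the symbol
$\{u_1(\sigma),\dots,u_n(\sigma)\}\in K_n(k)$.
\end{prop}

\begin{proof}
Let $U$ be a lattice. Each $u\in U$ defines a class
$\{u\}\in\pi_1^s(BU_+)$ in the kernel of the augmentation. For $U=u^\Z$,
this kernel is generated in degree two by $\eta\{u\}$, which has order
two. The class $\{u\}^2$ is nonzero, since it maps to $\{-1,u\}\ne0$ in
$K_2(\Q(u))$. Hence $\{u\}^2=\eta\{u\}$. Sending $\epsilon$ to $\eta$
therefore defines ring maps
\[
\Sy_*(\pm U_\sigma)\to\pi_*^s(BU_{\sigma+})=K_*(X_\sigma).
\]

For $Z$ closed in $X$, let $K(X\text{ on }Z)$ be the fiber of
$K(X)\to K(X\setminus Z)$. By descent, it depends only on a neighborhood
of $Z$. Let $\sigma$ be any flag, with affine coordinates
$z_1,\dots,z_p$ on $X_\sigma$. Covering $X_\sigma\setminus\{\sigma\}$ by
the open sets $z_i\ne0$, we find that
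\[
K(X_\sigma\text{ on }\sigma)\simeq
\operatorname{fib}(\bbS\to\Sigma^\infty S^1_+)^{\wedge p}\wedge
K(X_\sigma).
\]
The fiber in this formula is $\bbS$, generated by the boundary of the
class of the coordinate. So $K_*(X_\sigma\text{ on }\sigma)$ is a free
$K_*(X_\sigma)$-module on one generator in degree zero. That generator
realizes, up to sign, to the Koszul complex of $z_1,\dots,z_p$. Let
$\theta_\sigma$ be the unique generator that realizes to the structure
sheaf of the orbit of $\sigma$. For $\sigma$ complete, we send
$[\omega]_\sigma$ to the image of $\theta_\sigma\omega$ in $K_n(X)$.

Let $\tau$ be a panel, with closure $Z$. There is an exact sequence
\[
K_{n+1}(X_\tau\text{ on }\tau)\xrightarrow{(\delta_\sigma)}
\bigoplus_{\sigma\supset\tau}K_n(X_\sigma\text{ on }\sigma)\to
K_n(X\text{ on }Z).
\]
The map $\delta_\sigma$ is linear over $K_*(X_\sigma)$, and it kills
$\theta_\tau$ for degree reasons. If $v_\sigma(z)=1$, then
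$\delta_\sigma(\theta_\tau\{z\})$ is an integer multiple of
$\theta_\sigma$. Realization shows that this integer is $1$, up to a sign
that depends only on the convention for boundary maps. With that sign,
$\delta_\sigma(\theta_\tau\omega)=\theta_\sigma\,\partial_\sigma\omega$
for every symbol $\omega$. Thus the relations of $T_n(M)$ hold in
$K_n(M)$.

By Lemma \ref{lem:deletion}, $f^*\theta_\sigma=\theta_\sigma$ for complete
$\sigma$. This gives the compatibility with enlarging $E$. By
transversality, $\theta_\sigma$ restricts on $W_E$ to the structure sheaf
of $w_\sigma$, and the formula for the period follows from the
projection formula.
\end{proof}

\section{The symbols of a projective geometry.}\label{sec:PG}

In this section $k$ is any field, $M=\PG(V)$, and $T_n=T_n(M)$. Let
$k(\Lambda)$ be the fraction field of the group ring $k[\Lambda]$, and
set $G=k^\times\times\Lambda\subset k(\Lambda)^\times$. We define
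\[
K_*^M(k,\Lambda)=\Sy_*(G)\big/\bigl(\{x,1-x\}:x\in k\setminus\{0,1\}\bigr).
\]
Choose an ordered basis of $\Lambda$. The increasing products of basis
elements span $K_*^M(k,\Lambda)$ over $K_*^M(k)$. Iterated tame symbols
show that they are independent in $K_*^M(k(\Lambda))$. So
$K_*^M(k,\Lambda)$ is a subring of $K_*^M(k(\Lambda))$, and is additively
isomorphic to $K_*^M(k)\otimes\bigwedge\Lambda$.

For a complete flag $\sigma$, define $\ev_\sigma:\pm U_\sigma\to G$ by
$\ev_\sigma(\pm u)=\pm u(\sigma)\cdot u$.

Let $\tau$ be a panel, and let $P$ be its two-dimensional subquotient.
The flags $\sigma\supset\tau$ are the rational points of the line
$\bbP(P^*)$. Each $u\in U_\tau$ defines a rational function $\bar u$ on
this line, by the same rule that defines $u(\sigma)$. Its divisor is
$\sum v_\sigma(u)\,\sigma$, and $\bar u(\sigma)=u(\sigma)$ whenever
$v_\sigma(u)=0$. Now apply Weil reciprocity \cite[III.7.5.1]{WK} over
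$k(\Lambda)$ to the functions $\bar u\cdot u$. It shows that the maps
$\ev_\sigma$ induce a homomorphism
\[
\ev:T_n\to K_n^M(k,\Lambda).
\]

\begin{thm}\label{thm:tutte}
If $n\ge1$ and $\dim V\ge5n$, then $\ev:T_n\to K_n^M(k,\Lambda)$ is an
isomorphism.
\end{thm}

We will construct the inverse by giving each entry of a symbol its own
auxiliary direction in $V$. The first step is to see when a symbol can
be moved from one flag to another.

Call $u\in U_\tau$ {\it constant along} the panel $\tau$ if
$v_\sigma(u)=0$ for all $\sigma\supset\tau$. For a subspace
$N\subsetneq V$, let $U^N$ be the group generated by the $t_a/t_b$ such
that $a$ and $b$ are nonzero and proportional in $V/N$.

\begin{lem}\label{lem:move}
Let $\omega=\{u_1,\dots,u_n\}$, with $u_i\in\Lambda$.
\begin{enumerate}
\item[(a)] If the $u_i$ are constant along $\tau$, then $[\omega]_\sigma$
is the same for all $\sigma\supset\tau$.
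\item[(b)] If the $u_i$ lie in $U^N$, then $[\omega]_\sigma$ is the same
for all complete flags having $N$ as a member. We call this class
$[\omega]^N$. If $N\subseteq N'$ and both classes are defined, then
$[\omega]^N=[\omega]^{N'}$.
\item[(c)] If the $u_i\in U_\sigma$ involve only vectors from a subspace
$S$, then $[\omega]_\sigma$ depends only on the flag induced by $\sigma$
on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given two distinct flags $\sigma,\sigma'\supset\tau$, choose vectors
$a,a'$ lifting generators of the corresponding lines in $P$. The relation
defined by $\{t_a/t_{a'}\}\,\omega$ is
$[\omega]_\sigma-[\omega]_{\sigma'}=0$.

(b) Any two complete flags through $N$ are joined by a sequence of
panels through $N$, and the elements of $U^N$ are constant along these
panels. For the last assertion, use a flag through both $N$ and $N'$.

(c) Write $\sigma=(F_i)$, and suppose that
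$F_{i-1}\cap S=F_i\cap S\ne F_{i+1}\cap S$. The vectors of $S$ in
$F_{i+1}\setminus F_{i-1}$ are then proportional modulo $F_{i-1}$. By (a),
we may replace $F_i$ by $F_{i-1}+(F_{i+1}\cap S)$, and this does not
change the flag on $S$. After finitely many such steps, $S$ is a member
of the flag. The members above $S$ can then be changed at will, again by
(a).
\end{proof}

In view of (c), we may write $[\omega]_\sigma$ when $\sigma$ is only a
complete flag of $S$. If $\sigma=(S_1\subset\dots\subset S_m=S)$ and
$f\notin S$, we define complete flags of $S+kf$, for $0\le j\le m$, by
\[
\sigma(f,j)=(S_1\subset\dots\subset S_j\subset S_j+kf\subset\dots\subset
S_m+kf).
\]
Each of them induces $\sigma$ on $S$.

\begin{lem}\label{lem:split}
Let $\sigma$ be a complete flag of $S$, and let $\omega$ be a product of
elements of $U_\sigma$ that involve only vectors of $S$. Let $a,b\in S$
have the same level, and put $x=(t_a/t_b)(\sigma)$. Then for every
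$c\notin S$,
\[
[\{t_a/t_b\}\,\omega]_\sigma=
[\{t_a/t_c\}\,\omega]_{\sigma(a-xc,\,0)}-
[\{t_b/t_c\}\,\omega]_{\sigma(b-c,\,0)}.
\]
\end{lem}

\begin{proof}
Let $\ell$ be the level of $a$ and $b$, and put $f=a-xc$ and $f'=b-c$.
Since $f-xf'=a-xb$ lies in $S_{\ell-1}$, we have
$\sigma(f,\ell-1)=\sigma(f',\ell-1)$. In this flag, $a$, $b$ and $c$ have
the same level. By Lemma \ref{lem:move}(c), the formula therefore holds
with $\ell-1$ in place of $0$.

For $1\le j\le\ell-1$, the flags $\sigma(f,j)$ and $\sigma(f,j-1)$ share
a panel, with two-dimensional subquotient $(S_j+kf)/S_{j-1}$. The vectors
of $S$ at that level are proportional modulo $S_{j-1}$, while $a$ and $c$
lie together at a higher level. So all entries of $\{t_a/t_c\}\,\omega$
are constant along the panel, and Lemma \ref{lem:move}(a) lowers $j$ to
$0$. The same argument applies to $f'$.
\end{proof}

By a {\it term} we mean an expression $\alpha=xt_a$, with $x\in k^\times$
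and $a\in V\setminus\{0\}$. Suppose that $\alpha_i=x_it_{a_i}$ are $n$
terms, and that $c=(c_1,\dots,c_n)$ is linearly independent modulo the
span of the $a_i$. The span $N$ of the vectors $a_i-x_ic_i$ contains no
$a_i$, so we can define
\[
\langle\alpha_1,\dots,\alpha_n\rangle_c=
[t_{a_1}/t_{c_1},\dots,t_{a_n}/t_{c_n}]^N.
\]
Its image under $\ev$ is $\{\alpha_1/t_{c_1},\dots,\alpha_n/t_{c_n}\}$.

Now let $(\alpha_i,\beta_i)$ be $n$ pairs of terms, and suppose that $c$
is independent modulo the span $S$ of their $2n$ vectors. We set
\begin{equation}\label{eq:Psi}
\Psi_c\bigl((\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n)\bigr)=
\sum\pm\langle\gamma_1,\dots,\gamma_n\rangle_c.
\end{equation}
The sum runs over the $2^n$ choices $\gamma_i=\alpha_i$ or
$\gamma_i=\beta_i$, with one factor $-1$ for each choice of a $\beta_i$.

\begin{prop}\label{prop:Psi}
Suppose that $\dim V\ge5n$. Then \eqref{eq:Psi} depends only on the
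quotients $\alpha_i/\beta_i\in G$, and defines a skew-symmetric
homomorphism $\Psi:G^{\otimes n}\to T_n$. The composite $\ev\circ\Psi$ is
the canonical projection. For every complete flag $\sigma$ and all
$u_i\in U_\sigma$,
\begin{equation}\label{eq:normal}
[u_1,\dots,u_n]_\sigma=
\Psi(\ev_\sigma u_1\otimes\dots\otimes\ev_\sigma u_n).
\end{equation}
\end{prop}

\begin{proof}
We first change one of the vectors $c_i$, say $c_1$. Suppose that
$c_1',c_1,\dots,c_n$ are independent modulo $S$. Put
$c'=(c_1',c_2,\dots,c_n)$, and let $y\in k^\times$. Take terms
$\gamma_i=x_it_{a_i}$ with $a_i\in S$. Let $N_0$ be the span of the
$a_i-x_ic_i$ for $i\ge2$, and let
$\omega=\{t_{a_2}/t_{c_2},\dots,t_{a_n}/t_{c_n}\}$. The subspace
\[
N=N_0+k(a_1-x_1c_1)+k(c_1-yc_1')
\]
meets $S$ in zero. So the entries of $\omega$ lie in $U^N$, as do
$t_{a_1}/t_{c_1}$ and $t_{c_1}/t_{c_1'}$. Multiplying these last two
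monomials and using Lemma \ref{lem:move}(b), we obtain
\[
\langle y\gamma_1,\gamma_2,\dots,\gamma_n\rangle_{c'}=
\langle\gamma_1,\dots,\gamma_n\rangle_c+
[\{t_{c_1}/t_{c_1'}\}\,\omega]^{N_0+k(c_1-yc_1')}.
\]
The last summand does not depend on $\gamma_1$, so it cancels in
\eqref{eq:Psi}. Thus
\begin{equation}\label{eq:exchange}
\Psi_{c'}\bigl((y\alpha_1,y\beta_1),\dots\bigr)=
\Psi_c\bigl((\alpha_1,\beta_1),\dots\bigr).
\end{equation}

Given two choices of $c$, there is a third that is independent modulo $S$
and both of them, because $\dim V\ge5n$. We can pass to it from either
choice one vector at a time. So \eqref{eq:exchange}, with $y=1$, shows
that $\Psi_c$ does not depend on $c$.

The group $G$ is presented by the pairs $(\alpha,\beta)$, with relations
\[
(\alpha,\beta)+(\beta,\gamma)=(\alpha,\gamma),\qquad
(y\alpha,y\beta)=(\alpha,\beta).
\]
Indeed, these relations make $y\mapsto(y\alpha,\alpha)$ a homomorphism on
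$k^\times$ that is independent of $\alpha$, and its cokernel is $\Lambda$.
In each variable, $\Psi$ respects the first relation because one $c$ can
be used for all three pairs. It respects the second by
\eqref{eq:exchange}. Hence $\Psi$ is defined on $G^{\otimes n}$.
Permuting the $c_i$ shows that it is skew-symmetric, and the assertion
about $\ev\circ\Psi$ is immediate from \eqref{eq:Psi}.

It suffices to prove \eqref{eq:normal} for $u_i=t_{a_i}/t_{b_i}$. Put
$x_i=u_i(\sigma)$, and apply Lemma \ref{lem:split} to each entry in turn,
using $c_i$ for the $i$-th entry. Each step preserves the flag on the
span of the vectors used so far. It also turns each member $N$ of that
flag into a member $N+kf$ of the new flag. After $n$ steps we have $2^n$
summands. In each of them, the flag passes through the span of the
chosen vectors $a_i-x_ic_i$ or $b_i-c_i$. These are the summands of
\eqref{eq:Psi} for $\alpha_i=x_it_{a_i}$ and $\beta_i=t_{b_i}$.
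\end{proof}

For $n=0$, we let $\Psi:\Z\to T_0$ send $1$ to $[1]_\sigma$. This class is
independent of $\sigma$, by Lemma \ref{lem:move}(b) with $N=0$.

\begin{proof}[Proof of Theorem \ref{thm:tutte}]
We will show that $\Psi$ is onto and factors through
$K_n^M(k,\Lambda)$. Since $\ev\circ\Psi$ is the projection, this suffices.

Each relation that we need comes from a plane $P\subseteq V$. We first
explain how to multiply it by a tensor
$g=(\alpha_1/\beta_1)\otimes\dots\otimes(\alpha_m/\beta_m)$, with $m<n$.
Choose $c_1,\dots,c_m$ independent modulo $P$ and the vectors of these
terms. Expand $g$ using
$\alpha_i/\beta_i=(\alpha_i/t_{c_i})/(\beta_i/t_{c_i})$. Each of the
resulting tensors has the form $\ev_\sigma(w)$, where
$w\in(U^N)^{\otimes m}$ for some $N$ with $N\cap P=0$, and $\sigma$ is any
complete flag through $N$. So we may assume that $g=\ev_\sigma(w)$. Let
$\tau$ be a panel in which $N$ and $N+P$ are consecutive. The entries of
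$w$ are constant along $\tau$. Therefore
\begin{equation}\label{eq:relation}
\sum_{\sigma\supset\tau}[\partial_\sigma\omega\cdot w]_\sigma=0
\qquad\text{for all }\omega\in\Sy_*(\pm U_\tau).
\end{equation}
Let $a,b$ be a basis of $P$. For nonzero $d\in P$, let
$\sigma_d\supset\tau$ be the flag through $N+kd$.

\smallskip\noindent{\it Step 1: the sign.}
Put $d=a-b$ and $\omega=\{t_a/t_b,\,t_d/t_b\}$. Its nonzero residues are
\[
\{t_d/t_b\}\ \text{at }\sigma_a,\qquad
-\{t_a/t_b\}\ \text{at }\sigma_d,\qquad
\epsilon-\{t_d/t_a\}\ \text{at }\sigma_b.
\]
The three monomials take the values $-1$, $1$ and $1$ at these flags. By
\eqref{eq:normal} and \eqref{eq:relation},
\[
\epsilon\cdot\Psi(g)=\Psi((-1)\otimes g).
\]
By induction on the number of factors $\epsilon$, formula
\eqref{eq:normal} now holds for all $u_i\in\pm U_\sigma$. In particular,
$\Psi$ is onto.

\smallskip\noindent{\it Step 2: the relation $\{h,-h\}$.}
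By skew-symmetry, $\Psi(h\otimes(-h)\otimes g)$ is additive in $h\in G$.
The group $G$ is generated by the elements $h=xt_a/t_b$ with $a$ and $b$
independent. For such an $h$, let $P$ be the span of $a$ and $b$, and put
$u=t_a/t_b$ and $\sigma=\sigma_{a-xb}$. Then $\ev_\sigma u=h$, so
\[
\Psi(h\otimes(-h)\otimes g)=[\{u,-u\}\,w]_\sigma=0.
\]
Hence $\Psi$ factors through $\Sy_n(G)$.

\smallskip\noindent{\it Step 3: the Steinberg relation.}
Let $x\in k\setminus\{0,1\}$, and put
\[
\omega=\{u_1,u_2,u_3\}=\{t_a/t_b,\ t_{b-a}/t_b,\ t_{a-xb}/t_a\}.
\]
In the coordinate $z=a/b$, the functions $\bar u_i$ are $z$, $1-z$ and
$1-x/z$; this is Totaro's curve \cite{Totaro}. By \eqref{eq:normal} and
\eqref{eq:relation}, $\Psi$ kills $\rho\cdot g$, where
$\rho=\sum_\sigma\ev_\sigma\partial_\sigma\omega\in\Sy_2(G)$.

We compute $\rho$ as the sum of the evaluated residues of
$\{\bar u_1u_1,\bar u_2u_2,\bar u_3u_3\}$, regarded as an element of
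$\Sy_3(k(z)^\times\times\Lambda)$. Expand this symbol. The summands that
involve at most two of the functions $\bar u_i$ contribute zero by Weil
reciprocity, because $\Sy_j(k^\times)=K_j^M(k)$ for $j\le1$. The remaining
summand is $\{z,1-z,1-x/z\}$. At each of $z=0,1,\infty$, one of its
entries has the value $1$, so the contribution is zero. At $z=x$ the
contribution is $\{x,1-x\}$. Thus $\rho=\{x,1-x\}$, and $\Psi$ factors
through $K_n^M(k,\Lambda)$.
\end{proof}

\begin{cor}\label{cor:section}
For $r\ge5n$, there is a homomorphism $s:K_n^M(k)\to K_n(\PG(k^r))$,
natural in the field $k$, such that $\chi\circ s$ is the canonical map
$K_n^M(k)\to K_n(k)$.
\end{cor}

\begin{proof}
Restrict $\ev^{-1}$ to $K_n^M(k)$, and compose with the map of Proposition
\ref{prop:symbols}. Both maps are natural in $k$. By that proposition,
the period of an element of $T_n$ is obtained by applying $\ev$ and
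setting every $t_a$ equal to $1$.
\end{proof}

\begin{cor}\label{cor:inj}
If $\dim V\ge5n$, then $(n-1)!$ kills the kernel of
$T_n\to K_n(\PG(V))$.
\end{cor}

\begin{proof}
Suppose that $\omega\in T_n(M_E)$ maps to zero in $K_n(M_E)$. Fix
$b\in E$. The vectors $(t_a/t_b)\,a$, for $a\in E$, realize $M_E$ over
$k(\Lambda)$. For this realization, the period of $\omega$ is the image of
$\ev(\omega)$ in $K_n(k(\Lambda))$. By Suslin \cite{S1}, the kernel of
$K_n^M(F)\to K_n(F)$ is killed by $(n-1)!$ for every infinite field $F$.
Now use Theorem \ref{thm:tutte}.
\end{proof}

\section{Generic simplices.}\label{sec:generic}

Fix a field $k$. Let $\Rat$ be the category whose objects are the
finitely generated, purely transcendental extensions of $k$, and whose
morphisms are all $k$-embeddings. It has $k$ as an initial object. The
next lemma is an elementary relative of Suslin's rational
contractibility \cite{S3}.

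\begin{lem}\label{lem:generic}
Let $\Gamma$ be $GL_m$ or $SL_m$, and let $Y$ be a finite simplicial
complex. For every map $Y\to B\Gamma(k)$, the composite
\[
Y\to B\Gamma(k)\to\hocolim_{F\in\Rat}B\Gamma(F)
\]
is null-homotopic.
\end{lem}

\begin{proof}
We use the semi-simplicial nerve, whose set of $j$-simplices is
$\Gamma^j(F)$. Call a simplex {\it generic} if the corresponding map
$\Spec F\to\Gamma^j$ is dominant. The face maps $\Gamma^j\to\Gamma^{j-1}$
are dominant, so the generic simplices form a semi-simplicial subset
$B^{\mathrm{gen}}(F)$, natural in $F$.

Its set of $j$-simplices is $\Hom_k(k(\Gamma^j),F)$. Since $\Gamma$ is a
rational variety, this functor of $F$ is corepresented by an object of
$\Rat$, so its homotopy colimit is contractible. It follows that
$\hocolim_FB^{\mathrm{gen}}(F)$ is equivalent to the realization of the
semi-simplicial set with one simplex in each degree. That space is
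contractible.

Order the vertices of $Y$. The given map is classified by a cocycle
$(g_{uv})$ with values in $\Gamma(k)$. Let $F$ be the function field of a
product of copies of $\Gamma$, one for each vertex $v$, and let
$h_v\in\Gamma(F)$ be the tautological points. The cocycle
$(h_u^{-1}g_{uv}h_v)$ is cohomologous to $(g_{uv})$, so it defines a
homotopic map $Y\to B\Gamma(F)$. This map sends every simplex of $Y$ to a
generic simplex, so it factors through $B^{\mathrm{gen}}(F)$.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $i$ be $1$ or $2$, and $n\ge i$. Let $\Phi$ be a functor from $\Rat$
to abelian groups such that $\Phi(k)\to\Phi(F)$ is bijective for all $F$.
Then every map
\[
\tau_{\ge i}K(-)\to\Sigma^nH\Phi(-)
\]
of $\Rat$-diagrams of spectra induces the zero map $K_n(k)\to\Phi(k)$.
\end{prop}

\begin{proof}
The functor $\Phi$ is constant, with value $A=\Phi(k)$. Let $\Gamma=GL$ if
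$i=1$, and $\Gamma=SL$ if $i=2$. Then
$\Omega^\infty\tau_{\ge i}K(F)\simeq B\Gamma(F)^+$, naturally in $F$. So
the given map determines a class in $H^n(\hocolim_FB\Gamma(F);A)$. The
homomorphism in question is the Hurewicz map
\[
K_n(k)\to H_n(B\Gamma(k)^+)=H_n(B\Gamma(k)),
\]
followed by evaluation of this class. Every element of $H_n(B\Gamma(k))$
is carried by a finite complex mapping to some $BGL_m(k)$ or $BSL_m(k)$,
respectively. The evaluation is therefore zero, by Lemma
\ref{lem:generic}.
\end{proof}

\section{Periods beyond Milnor $K$-theory.}\label{sec:proofs}

The following observation turns the natural section of Corollary
\ref{cor:section} into a map to which Proposition \ref{prop:vanishing}
applies.

\begin{lem}\label{lem:postnikov}
Let $\cR\to\cK$ be a map of diagrams of spectra. Suppose that
$\pi_j\cK=0$ for $j<q$, and that $\pi_q\cR\to\pi_q\cK$ has a natural
section $s$. Let $\Phi$ be the cokernel of
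$\pi_{q+1}\cR\to\pi_{q+1}\cK$. Then there is a map of diagrams
$\cK\to\Sigma^{q+1}H\Phi$ inducing the projection on $\pi_{q+1}$.
\end{lem}

\begin{proof}
Let $\cR'$ be the homotopy pullback of
\[
\tau_{\ge q}\cR\longrightarrow\Sigma^qH\pi_q\cR
\xleftarrow{\ s\ }\Sigma^qH\pi_q\cK.
\]
The map $\cR'\to\cK$ is an isomorphism on $\pi_j$ for $j\le q$, and
$\pi_{q+1}\cR'=\pi_{q+1}\cR$. Its cofiber $\mathcal Q$ is therefore
$q$-connected, with $\pi_{q+1}\mathcal Q=\Phi$. The required map is
$\cK\to\mathcal Q\to\tau_{\le q+1}\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Take $r=10$. For $n\le2$ we have $K_n^M=K_n$, by Matsumoto's theorem, so
Lemma \ref{lem:module} applies. It remains to treat $n=3$.

For $F\in\Rat$, put $\Phi(F)=K_3(F)/P_3(F)$. By Corollary
\ref{cor:section}, the map
\[
\chi:\tau_{\ge2}K(\PG(F^r))\to\tau_{\ge2}K(F)
\]
has a natural section on $\pi_2$. Lemma \ref{lem:postnikov} gives a map
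of diagrams $\tau_{\ge2}K\to\Sigma^3H\Phi$ that induces the projection
$K_3(k)\to\Phi(k)$.

We claim that $\Phi(k)\to\Phi(F)$ is bijective. It is injective by Lemma
\ref{lem:specialize}(a). For surjectivity, consider the exact sequence
\cite[V.6.7.1]{WK}
\[
0\to K_3(F)\to K_3(F(z))\to\bigoplus_{p}K_2(F(p))\to0,
\]
where $p$ runs over the closed points of $\A^1_F$. By Milnor's theorem
\cite[Thm.\,2.3]{Milnor}, $K_3^M(F(z))$ maps onto the last term. So
$K_3(F(z))$ is generated by $K_3(F)$ and symbols. Symbols are periods, by
Lemma \ref{lem:module}. Hence $\Phi(F)\to\Phi(F(z))$ is onto, and the
claim follows by induction on the transcendence degree.

By Proposition \ref{prop:vanishing}, the projection $K_3(k)\to\Phi(k)$ is
zero. That is, $P_3(k)=K_3(k)$.
\end{proof}

For Theorem \ref{thm:weights}, we use the natural splitting of spectra
$K(F)_\Q\simeq\bigvee_qK^{(q)}(F)$ by Adams weights \cite{Riou}. For a
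field $F$, the group $K_n^{(q)}(F)$ vanishes when $n<q$, and the canonical
map identifies $K_q^{(q)}(F)$ with $K_q^M(F)_\Q$; see \cite{Soule}.
Multiplication by a unit raises the weight by one. We write
$P_n^{(q)}(F)$ for the projection of $P_n(F)_\Q$ to $K_n^{(q)}(F)$.

\begin{proof}[Proof of Theorem \ref{thm:weights}]
The case $n=q$ is Lemma \ref{lem:module}. With $r$ fixed, we prove that
$P_{q+1}^{(q)}=K_{q+1}^{(q)}$ for all algebraically closed fields, by
induction on $q\le r/5$. The induction starts at $q=0$, since
$K_1^{(0)}=0$.

Let $q\ge1$. For $F\in\Rat$, let $\Phi(F)$ be the quotient of
$K_{q+1}^{(q)}(F)$ by the classes that map into
$P_{q+1}^{(q)}(\overline F)$. This is a functor, because embeddings extend
to algebraic closures. By Corollary \ref{cor:section}, Lemma
\ref{lem:postnikov} applies to $K(\PG(F^r))_\Q\to K^{(q)}(F)$. Since $\Phi$
is a quotient of the cokernel in that lemma, we obtain maps of diagrams
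\[
\tau_{\ge1}K\to K^{(q)}\to\Sigma^{q+1}H\Phi.
\]
The image of $K_{q+1}(k)$ under the composite spans $\Phi(k)$ over $\Q$. If
$\Phi(k)\to\Phi(F)$ is bijective for all $F$, then Proposition
\ref{prop:vanishing} gives $\Phi(k)=0$, as required.

Injectivity follows from Lemma \ref{lem:specialize}(b). For surjectivity,
let $y\in K_{q+1}^{(q)}(F(z))$. Extend $y$ to a nonempty open subset $B$ of
$\A^1_F$, and choose $\beta\in B(F)$. By localization,
$K_*(B_{\overline F})$ is a free $K_*(\overline F)$-module on $1$ and the
units $(z-\alpha)/(\beta-\alpha)$, where $\alpha$ runs over the missing
points. So over $\overline F(z)$ we have
\[
y=y(\beta)+\sum_\alpha\Bigl\{\frac{z-\alpha}{\beta-\alpha}\Bigr\}\,y_\alpha,
\qquad y(\beta)\in K_{q+1}(F)_\Q,\quad y_\alpha\in K_q(\overline F)_\Q.
\]
Taking components, we may assume that $y(\beta)$ has weight $q$ and that
each $y_\alpha$ has weight $q-1$. By induction,
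$y_\alpha\in P_q^{(q-1)}(\overline F)$. By Lemma \ref{lem:module}, the sum
over $\alpha$ lies in $P_{q+1}^{(q)}(\overline F(z))$. Thus $y=y(\beta)$ in
$\Phi(F(z))$, and $\Phi(F)\to\Phi(F(z))$ is onto.
\end{proof}

\begin{rem}\label{rem:limit}
To reach $K_{q+2}^{(q)}$ in the same way, one would need a natural
splitting of $\chi$ on the Postnikov stage in degrees $q$ and $q+1$.
Theorem \ref{thm:tutte} provides one in degree $q$ only. In particular, we
do not know whether $K_5(\Q)_\Q$, whose regulator is given by $\zeta(3)$,
is spanned by periods.
\end{rem}

\section{Some examples.}\label{sec:examples}

\begin{ex}
The matroid $U_{2,3}$ has one panel and three complete flags, each with
$U_\sigma\cong\Z$. The relations identify the three copies of $\epsilon$,
and impose the single further relation found in Step 1 of the proof of
Theorem \ref{thm:tutte}. So $T_1(U_{2,3})\cong\Z^2\oplus\Z/2$. Its rank
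agrees with that of the group $K_1(U_{2,3})$, as computed in
\cite[Sec.\,6]{HW}.
\end{ex}

\begin{ex}
Let $k$ be a number field. The group $K_3(k)$ is finitely generated
\cite[VI.5.3]{WK}, and the configurations in $k^{10}$ form a filtered
system. By Theorem \ref{thm:K3}, there is a single configuration $E$ for
which
\[
\chi_E:K_3(M_E)\to K_3(k)
\]
is onto. By Borel's theorem \cite{Borel}, the regulators of the periods of
$E$ determine $\zeta_k(2)$ up to a rational factor. For $k=\Q$, the target
is $\Z/48$ \cite{LS}. So some period does not come from $\pi_3^s=\Z/24$.
\end{ex}

\begin{ex}
Let $D:K_3(\C)\to\R$ be Suslin's surjection onto the Bloch group
\cite{S2}, followed by the Bloch--Wigner dilogarithm. The volume of a
closed oriented hyperbolic $3$-manifold $Y$ lies in the image of $D$
\cite{NY}. Hence there are a configuration $E\subset\C^{10}$ and a class
$\xi\in K_3(M_E)$ with
\[
D(\chi_E(\xi))=\operatorname{vol}(Y).
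\]
For this $E$, the map $\chi_E$ does not factor through the realization map
$\Sigma^\infty B\C^\times_+\to K(\C)$ of the multiplicative monoid of $\C$.
Indeed, $\pi_3^s(B\C^\times_+)_\Q$ is spanned by symbols, on which $D$
vanishes.
\end{ex}

\appendix
\section{Naturality of the Euler characteristic}\label{app:natural}

Section \ref{sec:proofs} uses $\chi$ as a map of diagrams of spectra. Here
we construct it as such, in the language of $\infty$-categories.

Fix $r$. Let $\mathcal C$ be the category of pairs $(F,E)$, where $F$ is a
field and $E$ is a configuration in $F^r$. A morphism $(F,E)\to(F',E')$ is
an embedding $\iota:F\to F'$ with $\iota E\subseteq E'$. The projection
from $\mathcal C$ to the category of fields is a cocartesian fibration.
Its fiber over $F$ is the filtered poset of configurations in $F^r$.

\begin{prop}\label{prop:natural}
The maps $\chi_E:K(M_E)\to K(F)$ form a natural transformation of functors
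from $\mathcal C$ to spectra. They induce a natural transformation
$\chi:K(\PG(F^r))\to K(F)$ of functors from fields to spectra.
\end{prop}

\begin{proof}
By Lemma \ref{lem:deletion}, the diagram of schemes
\[
X_{E,\Z}\longleftarrow W_E\xrightarrow{\ p\ }\Spec F
\]
is a contravariant functor on $\mathcal C$. So realization and pullback
give a natural transformation $K(M_E)\to K(W_E)$.

The functors $p^*:\Perf(F)\to\Perf(W_E)$ are also natural, and they have
right adjoints $p_*$. By \cite[Cor.\,4.7.4.18]{Lurie}, these adjoints form
a natural transformation provided that the base change map of every
morphism in $\mathcal C$ is an equivalence. It suffices to check two
cases. If $E'=\iota E$, this is flat base change. If $\iota$ is the
identity, then $f:W_{E'}\to W_E$ is a birational morphism of smooth
projective varieties. In that case $Rf_*\cO=\cO$ (see \cite{CR} for
positive characteristic), and the projection formula gives the
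equivalence.

Applying $K$-theory proves the first assertion. The second follows by
taking colimits over the fibers of $\mathcal C$.
\end{proof}

\end{document}
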